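\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[The generalized Gr\"unbaum inequality]{A short proof of the generalized Gr\"unbaum inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A20, 52A40}
\keywords{log-concave function, Gr\"unbaum inequality, Jensen inequality}

\begin{abstract}
Meyer, Nazarov, Ryabogin, and Yaskin proved that the integral of a log-concave density on $\R^n$ over a ray starting at its center of mass is at least $e^{-n}$ times its integral over the whole line. We derive this sharp bound from one application of Jensen's inequality and two changes of variable.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Gr\"unbaum \cite{G}, a hyperplane through the center of mass of a convex body in $\R^d$ leaves at least the fraction $(\frac{d}{d+1})^d$ of the volume on each side. For log-concave functions, the corresponding fraction is $e^{-1}$ (Lov\'asz and Vempala, \cite{LV}).

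Fradelizi, Meyer, and Yaskin \cite{FMY} asked how unevenly such a hyperplane can divide a lower-dimensional section through the center of mass. The functional form of this question was answered by Meyer, Nazarov, Ryabogin, and Yaskin \cite{MNRY}: {\it if $f:\R^n\to[0,\infty)$ is log-concave, $0<\int_{\R^n}f(x)dx<\infty$, and $\int_{\R^n}xf(x)dx=0$, then
\begin{equation}\label{main}
\int\limits_0^{\infty}f(s\theta)ds\ge e^{-n}\int\limits_{-\infty}^{\infty}f(s\theta)ds
\qquad\text{for all }\theta\in S^{n-1},
\end{equation}
and $e^{-n}$ cannot be replaced by a larger number.}

After an approximation step, their proof replaces the slices of $f$ parallel to $\theta$ by truncated exponentials of suitable heights, symmetrizes the support of the new function, and compares the result with a cone, following the center of mass at each stage. Myroshnychenko, Stephen, and Zhang \cite{MSZ} adapted this scheme to $\gamma$-concave functions with $\gamma>0$ and found the sharp constant for convex bodies.

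In this note we prove \eqref{main} without modifying $f$. The argument is the chain of inequalities \eqref{chain} below, and it needs no approximation, comparison function, or symmetrization. It also shows that the integral on the right of \eqref{main} may be taken over \emph{any} line parallel to $\theta$.

Each ingredient has a precedent. The closest is the work of Fradelizi, Langharst, Liu, Mar\'in Sola, and Tang \cite{FLLMT}, who obtain the case $n=1$, and hence the inequality for half-spaces, by applying Jensen's inequality to a transform of the distribution function. Jensen's inequality at the center of mass was used earlier by Fradelizi \cite{F} to prove that $\sup f\le e^nf(0)$. The dilation that ends our computation is the standard device for comparing the entropy of a log-concave density with its maximum (see \cite{BM}), and the log-concavity of the tails of the slices is already used in \cite{MNRY}. The step that we have not found in the literature is to apply Jensen's inequality to these tails in all $n$ variables at once. This removes the main difficulty, which is that the restriction of $f$ to the line $\R\theta$ need not have its center of mass at the origin.

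\section{An example}

To see that the constant is sharp, we take the example of \cite{MNRY} with an orthant in place of the round cone. Let
$$
f(x)=\prod_{j=1}^n e^{-(x_j+1)}\mathbf 1_{[-1,\infty)}(x_j),
\qquad
\theta=\frac{1}{\sqrt n}(1,\dots,1).
$$
Every factor is a log-concave probability density with mean zero, so $f$ satisfies the hypotheses. The function $f(s\theta)$ equals $e^{-n-s\sqrt n}$ for $s\ge-\sqrt n$ and vanishes otherwise. Its integrals over $[0,\infty)$ and over $\R$ are $e^{-n}/\sqrt n$ and $1/\sqrt n$, which gives equality in \eqref{main}.

From now on, $f$ is an arbitrary function satisfying the hypotheses of \eqref{main}, normalized by $\int_{\R^n}f(x)dx=1$, and $p\in(0,1)$ is a parameter. We put $0^{-p}=\infty$ and $0\cdot\infty=0$. Three standard facts will be used.

\begin{itemize}
\item[(a)] There are $A,b>0$ such that $f(x)\le Ae^{-b|x|}$ (\cite{BGVV}, Lemma 2.2.1). In particular, $f$ is integrable on every line.

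\item[(b)] (Pr\'ekopa, \cite{P}) If $h$ is log-concave on $\R^m\times\R$, then the function $x\mapsto\int_{\R}h(x,s)ds$ is log-concave on $\R^m$.

\item[(c)] (Jensen) If $\varphi:\R^n\to[0,\infty]$ is convex and finite near the origin, then $\varphi(0)\le\int_{\R^n}\varphi(x)f(x)dx$.
\end{itemize}

Note also that the origin is an interior point of the convex set $\{f>0\}$. Otherwise, all the mass would lie on one side of a hyperplane through the center of mass.

\section{The one-dimensional case}

Let $h:\R\to[0,\infty)$ be log-concave with finite integral $m$ and arbitrary center of mass, and let $g(s)=\int_s^{\infty}h(t)dt$. If $m>0$, then on the interior of the interval $\{h>0\}$ the function $h$ is continuous, $g'=-h$, and $g$ decreases from $m$ to $0$. The substitution $u=g(s)$ gives
\begin{equation}\label{slice}
\int\limits_{-\infty}^{\infty}g(s)^{-p}h(s)ds=\int\limits_0^m u^{-p}du=\frac{m^{1-p}}{1-p}.
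\end{equation}
If $m=0$, all three expressions vanish.

Only this identity is needed later, but let us recall how it settles the case $n=1$, following \cite{FLLMT}. Take $h=f$. The function $g$ is log-concave by (b), so $g^{-p}$ is convex, and (c) together with \eqref{slice} yields $g(0)^{-p}\le(1-p)^{-1}$. Hence $g(0)\ge(1-p)^{1/p}$, and the last quantity tends to $e^{-1}$ as $p\to0$.

\section{The tail function}

Now let $n\ge2$. For $x\in\R^n$ and $y\in\theta^{\perp}$, put
$$
G(x)=\int\limits_0^{\infty}f(x+s\theta)ds,
\qquad
M(y)=\int\limits_{-\infty}^{\infty}f(y+s\theta)ds.
$$
These functions are finite by (a). They are log-concave by (b), applied to $f(x+s\theta)\mathbf 1_{[0,\infty)}(s)$ and to $f(y+s\theta)$. Thus $G^{-p}=e^{-p\log G}$ is convex, and it is finite near the origin because $f$ is positive there. By Fubini's theorem, $\int_{\theta^{\perp}}M(y)dy=1$.

For every $z\in\theta^{\perp}$, we have
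\begin{equation}\label{chain}
\begin{aligned}
\Big(\frac{M(z)}{G(0)}\Big)^p
&\le M(z)^p\int\limits_{\R^n}G(x)^{-p}f(x)dx\\
&=\frac1{1-p}\int\limits_{\theta^{\perp}}M(z)^pM(y)^{1-p}dy\\
&\le\frac1{1-p}\int\limits_{\theta^{\perp}}M\big(pz+(1-p)y\big)dy
=\frac1{(1-p)^n}.
\end{aligned}
\end{equation}
The first line is Jensen's inequality. The second is Fubini's theorem and \eqref{slice} for the slices $h(s)=f(y+s\theta)$, for which $g(s)=G(y+s\theta)$ and $m=M(y)$. The third is the log-concavity of $M$, followed by the substitution $w=pz+(1-p)y$ in the $(n-1)$-dimensional space $\theta^{\perp}$.

Therefore $G(0)\ge(1-p)^{n/p}M(z)$. Letting $p\to0$, we obtain
$$
\int\limits_0^{\infty}f(s\theta)ds\ge e^{-n}\int\limits_{-\infty}^{\infty}f(z+s\theta)ds .
$$
The choice $z=0$ gives \eqref{main}, and the proof is complete. \qed

\section{Convex bodies}

As a complement, we show that the same steps answer the question of \cite{FMY} for bodies. Let $K\subset\R^d$ be a convex body of volume $1$ whose center of mass is the origin. Let $L$ be a subspace of dimension $k\ge1$, let $\theta\in L$ be a unit vector, and let $H=\{x\in L:\langle x,\theta\rangle\ge0\}$. Denote by $P$ the orthogonal projection of $K$ onto $L^{\perp}$ (a point of unit mass if $k=d$), and put
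$$
G(x)=\vol_k(K\cap(x+H)),\qquad M(y)=\vol_k(K\cap(y+L)).
$$
By the Brunn--Minkowski inequality, $G^{1/k}$ is concave on $K$ and $M^{1/k}$ is concave on $P$.

On the slice $K\cap(y+L)$, the function $G$ depends only on $s=\langle x,\theta\rangle$, and its derivative in $s$ is minus the $(k-1)$-dimensional volume of the cross-section of the slice at height $s$. So Jensen's inequality and the substitution used in \eqref{slice} give
$$
G(0)^{1/k}\ge\int\limits_KG(x)^{1/k}dx=\frac{k}{k+1}\,I,
\qquad\text{where }\ I=\int\limits_PM(y)^{\frac{k+1}{k}}dy.
$$
Fix $z\in P$. We use in turn the inclusion $pz+(1-p)P\subset P$, the concavity of $M^{1/k}$, and two terms of the binomial formula together with $\int_PM(y)dy=1$:
\begin{align*}
(1-p)^{k-d}I
&\ge\int\limits_PM\big(pz+(1-p)y\big)^{\frac{k+1}{k}}dy\\
&\ge\int\limits_P\big(pM(z)^{1/k}+(1-p)M(y)^{1/k}\big)^{k+1}dy\\
&\ge(1-p)^{k+1}I+(k+1)p(1-p)^kM(z)^{1/k}.
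\end{align*}
The first and the last expressions agree at $p=0$. Comparing their derivatives there, we get $(d+1)I\ge(k+1)M(z)^{1/k}$. Consequently,
$$
\vol_k(K\cap H)\ge\Big(\frac{k}{d+1}\Big)^k\vol_k(K\cap(z+L))
\qquad\text{for all }z\in P.
$$
For $z=0$, this is the sharp inequality of \cite{MSZ}.

\end{document}
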